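\documentclass[sigconf,nonacm]{acmart}
\usepackage{amsmath,mathtools}
\AtEndPreamble{\theoremstyle{acmdefinition}\newtheorem{remark}[theorem]{Remark}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\size}{size}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title{Computing Galois Groups of Linear Difference Equations in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm for the Galois group of a linear difference operator of any order over a number field. Its running time is polynomial in the bit size of the operator and in the magnitude of its singularities and of its exponents at infinity. In terms of the bit size alone it is at most singly exponential. The algorithm rests on a new description of the group: it is generated by one explicit matrix and by the non-rational part of the logarithmic derivative of the formal solution at infinity. We apply this to transcendence degrees of sequences and to solving equations in terms of lower order equations.
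\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K\subset\CC$, write $k=\CC(x)$, and let $\tau$ be the shift $x\mapsto x+1$. Our input is an operator
\[
L=a_n\tau^n+\dots+a_0,\quad a_i\in K[x],\quad \deg a_i\le d,\quad a_0a_n\ne0 .
\]
We write $\size(L)$ for the number of bits in a dense encoding of $K$ and $L$.

The \emph{Galois group} $G\subseteq\GL_n(\CC)$ of $L$, defined in \cite{vdPS}, governs the ways in which $L$ can be solved. Its dimension is the transcendence degree of the solutions. It is solvable exactly when all solutions are Liouvillian \cite{HS}. If an irreducible $L$ can be solved in terms of second order equations, then all simple factors of the identity component $G^\circ$ have type $A_1$ \cite{BHT1}. The algorithms of Bou KaedBey, van Hoeij and Tsui for order~3 \cite{BHT2}, and their extension to order~4 \cite{BH}, work through a list of cases that reflect the possible shapes of $G$. Our goal is to compute $G$ itself, for every order, at polynomial cost.

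The cost depends on one parameter besides $\size(L)$. For an algebraic number $\alpha$, let $\theta(\alpha)\in\QQ$ be the average of its conjugates over $\QQ$. Let $B(L)$ be the least positive integer with $|\theta(\alpha)|\le B(L)$ whenever $\alpha$ is a root of $a_0a_n$ or the index of a generalized exponent of $L$ at infinity. (A formal solution $\Gamma(x)^\lambda c^x x^\rho(1+\cdots)$ has index $\rho$; see Section~\ref{sec:exponents}.)

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $L$, computes a matrix $\gamma\in\GL_n(K)$ and a list of matrices in $M_n(K)$ such that, in a suitable basis of solutions,
\begin{enumerate}
\item the list is a basis of the Lie algebra of $G$;
\item $G$ is generated by $G^\circ$ and $\gamma$.
\end{enumerate}
Its running time is polynomial in $\size(L)$ and $B(L)$. The number $B(L)$ can be computed in time polynomial in $\size(L)$. In particular, the running time is always at most $2^{\size(L)^{O(1)}}$.
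\end{theorem}

The operator may be reducible, and it may be irregular or ramified at infinity. No splitting fields are constructed. The group is returned by generators, as in \cite{vdH}, since its defining equations can be exponentially long.

The main step is Theorem~\ref{thm:generation}. Let $Z=Y'Y^{-1}$ be the logarithmic derivative of the formal fundamental matrix at infinity. We show that the \emph{linear} relations over $k$ between $1$ and the entries of $Z$, together with the leading constants $c$ of the formal solutions, determine $G$. These relations are found from one Hermite--Pad\'e problem of polynomial size.

Algorithms for $G$ were given by Hendriks for order~2 \cite{Hen}, by Dreyfus and Poulet for order~3 \cite{DP}, and by Feng for any order \cite{Feng}. Feng follows Hrushovski's method and computes all polynomial relations among the solutions up to a degree that depends on $n$. The best bound for that degree is exponential \cite{AMP}. All of these algorithms also call for hypergeometric solutions, and the algorithms for those in \cite{Pet,vH,BHMZ} may examine a number of candidates that is exponential in $d$. So they give no polynomial bound even for $n=2$ and bounded $B(L)$. Every linear algebraic group with cyclic $G/G^\circ$ occurs as a Galois group over $k$ \cite{Feng26}.

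Several ideas below come from earlier work. Galois groups are generated by values of connection matrices in the regular case \cite{Eti,vdPS}, and Roques \cite{Roq} differentiates such matrices to obtain elements of the Lie algebra. The matrix $Z$ is a formal substitute for these analytic objects. The equation satisfied by $Z$ is central to the parameterized theory of Hardouin and Singer \cite{HaSi,AS}, and we rely on a theorem of Sch\"afke and Singer \cite{SS} about it. Computing the Lie algebra as a submodule of the endomorphisms is the approach of \cite{BCDW,DW} for differential equations. Our degree bound adapts the argument for hypergeometric solutions in \cite[Theorem~2 and Lemma~10]{BHMZ}; compare \cite{BRS}. Our zero estimate is a difference version of Shidlovsky's lemma \cite{BB}.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:log} describes $G$ in terms of $Z$. Section~\ref{sec:bounds} bounds the degrees and the precision that are needed, and Section~\ref{sec:formal} shows that formal solutions can be computed fast enough. Section~\ref{sec:algo} contains the algorithm and its applications.

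\section{Preliminaries}\label{sec:prelim}

A \emph{system} is a matrix $A\in\GL_m(k)$, standing for $\tau(Y)=AY$. A morphism from $A_1$ to $A_2$ is a matrix $X$ over $k$ with $\tau(X)A_1=A_2X$. A subspace $\cW\subseteq k^m$ is \emph{stable} if $A\cW=\tau(\cW)$. The system of $L$ is its companion matrix, acting on $(y,\tau y,\dots,\tau^{n-1}y)^T$.

We use without comment that linear algebra, polynomial factorization and the computation of primitive elements take polynomial time in number fields of polynomial degree \cite{Len}. \emph{Height} means logarithmic Weil height.

\subsection{Normal Forms at Infinity}

Let $\PP=\bigcup_r\CC((x^{-1/r}))$, with the valuation $v(x^{-1})=1$. The shift $\tau$ and the derivation $f\mapsto f'$ act on $\PP$ and commute. Let $\ell$ be an indeterminate with $\tau(\ell)=\ell+1/x$. The valuation of a matrix, or of a polynomial in $\ell$, is the least valuation of its entries or coefficients. It is preserved by $\tau$. The elements of $\PP[\ell]$ fixed by some $\tau^m$, $m\ge1$, are the constants. We extend $\theta$ to a $\QQ$-linear map $\CC\to\QQ$.

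\begin{definition}
A matrix over $\PP$ is \emph{normal} if it has the form
\[
D=\gamma\, x^{\Lambda}\exp(Q),\qquad Q=\sum_{0<\mu\le1}Q_\mu x^{-\mu}\quad\text{(a finite sum)},
\]
where $\gamma,\Lambda,Q_\mu$ are commuting constant matrices, all except possibly $Q_1$ are semisimple, $\gamma$ is invertible, $\Lambda$ has rational eigenvalues, and the eigenvalues of $Q_1$ lie in $\ker\theta$. A \emph{normalizing matrix} of a system $A$ is an $F\in\GL_m(\PP)$ such that $AF=\tau(F)D$ with $D$ normal.
\end{definition}

Every system has a normalizing matrix. This is the formal classification in \cite{Pra} and \cite[Chapter~6]{vdPS}. There the eigenvalues of $Q_1$ are determined modulo $\QQ$, and we have chosen their representatives in $\ker\theta$. This choice is preserved by tensor products and duals, and it has the following consequence.

\begin{lemma}\label{lem:unique}
If $D_1,D_2$ are normal and $\tau(X)D_1=D_2X$ over $\PP$, then $X$ is constant and intertwines the matrices $\gamma,\Lambda,Q_\mu$ of $D_1$ with those of $D_2$.
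\end{lemma}

\begin{proof}
The map $X\mapsto D_2XD_1^{-1}$ is normal. So it suffices to show that a vector $y$ with $\tau(y)=Dy$, $D$ normal, is constant, is fixed by $\gamma$, and is killed by $\Lambda$ and all $Q_\mu$. Passing to a joint generalized eigenspace, we may assume $D=cx^\lambda\exp(\sum q_\mu x^{-\mu}+J/x)$ with $c,\lambda,q_\mu$ scalars and $J$ nilpotent. Let $y\neq0$ have leading term $y_0x^{-\nu}$. Then
\[
\tau(y)-y=-\nu y_0x^{-\nu-1}+o(x^{-\nu-1}).
\]
Comparing with $(D-1)y$ gives $c=1$, $\lambda=0$, $q_\mu=0$ for $\mu<1$, and $-\nu y_0=(q_1+J)y_0$. Hence $\nu=-q_1\in\QQ\cap\ker\theta=\{0\}$ and $Jy_0=0$. Now $y-y_0$ is a solution of positive valuation, so it is zero.
\end{proof}

In particular $F$ is unique up to a constant right factor. We also record a formula in dimension one. Let $e$ be a normal $1\times1$ matrix, $f=c\prod(x-\alpha)^{m_\alpha}\in k^*$, and $u\in\PP^*$. Then
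\begin{equation}\label{eq:fuchs}
\tau(u)/u=e/f\quad\Longrightarrow\quad v(u)=-\sum_\alpha m_\alpha\theta(\alpha).
\end{equation}
To see this, compare the coefficients of $1/x$ in the logarithms of both sides and apply $\theta$.

\subsection{Generalized Exponents}\label{sec:exponents}

For $e=cx^\lambda\exp(\sum_{0<\mu\le1}q_\mu x^{-\mu})\in\PP^*$ put
\[
L_e=\sum_i a_i\,e\,\tau(e)\cdots\tau^{i-1}(e)\,\tau^i .
\]
We call $e$ a \emph{generalized exponent} of $L$ if $L_e$ has a solution of valuation $0$ in $\PP[\ell]$. Its \emph{index} is $q_1$, and its \emph{irregular part} is $e\exp(-q_1/x)$. Its \emph{ramification} is the least $r$ with $e\in\CC((x^{-1/r}))$. Let $K_e=K(c,(q_\mu)_\mu)$. The following facts are standard \cite{vH,CHL}, \cite[Section~2.4]{Kau}.

Counted with multiplicity, $L$ has $n$ generalized exponents, and they satisfy $|\lambda|\le d$. They are permuted by conjugation over $K$ and by the automorphisms of $\PP$ over $\CC((1/x))$. Hence $[K_e:K]\le n$ and $r\le n$. If $L_e$ has a solution of valuation $\nu$, then $e\exp(-\nu/x)$ is a generalized exponent. Two exponents are in the same \emph{class} if they have the same irregular part and their indices differ by an element of $\frac1r\ZZ$. If the class of $e$ has total multiplicity $m$, then the solutions of $L_e$ in $K_e((x^{-1/r}))[\ell]$ form a space of dimension $m$.

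These solutions give a normalizing matrix of the companion matrix $A$ as follows. The solution space is closed under $\partial/\partial\ell$, so a basis, written as a row, has the form $f_0\exp(J\ell)$ with $J$ constant and nilpotent and $f_0$ free of $\ell$. Put
\begin{equation}\label{eq:block}
D_e=e\exp(J/x),\qquad f_{i+1}=\tau(f_i)D_e .
\end{equation}
The matrix $F_e$ with rows $f_0,\dots,f_{n-1}$ satisfies $AF_e=\tau(F_e)D_e$. Let $\vartheta=\theta(q_1)$, and multiply $F_e$ by the series $u\in x^{\vartheta}(1+x^{-1}\QQ[[x^{-1}]])$ with $\tau(u)/u=\exp(\vartheta/x)$. This replaces $q_1$ by $q_1-\vartheta$ and makes $D_e$ normal. The resulting blocks, one for each class, form a normalizing matrix $F$.

\subsection{The Galois Group}\label{sec:galois}

Choose a normalizing matrix for each system. Send a system of size $m$ to $\CC^m$, and a morphism $X\colon A_1\to A_2$ to $F_2^{-1}XF_1$. By Lemma~\ref{lem:unique} this is a fibre functor, $\gamma$ is a tensor automorphism of it, and $\Lambda$ and the $Q_\mu$ are tensor derivations. All fibre functors over $\CC$ are isomorphic \cite{DM}. So the automorphism group of this functor, on the tensor category generated by $A$, is the Galois group $G$ of $A$ \cite[Section~1.4]{vdPS}. From now on $G\subseteq\GL_n(\CC)$ is taken in this basis, and $\fg=\Lie G$.

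The matrix $F$ is a $\PP$-point of the Picard--Vessiot torsor, and this torsor has a $k$-point $T$ by \cite[Proposition~1.20]{vdPS}. This gives the following facts.
\begin{enumerate}
\item[(G1)] $\gamma\in G$ and $\Lambda,Q_\mu\in\fg$.
\item[(G2)] $F=T\Phi$ with $T\in\GL_n(k)$ and $\Phi\in G(\PP)$. The system $\tilde A=\tau(T)^{-1}AT$ lies in $G(k)$.
\item[(G3)] The map $\pi\mapsto\pi(\tilde A)$ is a tensor equivalence from the representations of $G$ to the category generated by $A$. The system $\pi(\tilde A)$ has normalizing matrix $\pi(\Phi)$ and normal form $\pi(D)$.
\end{enumerate}
In particular, stable subspaces $\cW\subseteq k^n$ correspond to $G$-stable subspaces $W\subseteq\CC^n$ through
\[
\cW=T(W\otimes k),\qquad \cW\otimes\PP=F(W\otimes\PP).
\]
We call $W$ the \emph{constant space} of $\cW$. The same holds for the \emph{adjoint system} $X\mapsto AXA^{-1}$ on $M_n(k)$, with $T$ and $F$ acting by conjugation.

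\section{The Logarithmic Derivative}\label{sec:log}

In this section $A\in\GL_n(k)$ is any system, and $AF=\tau(F)D$ with $D$ normal. With $b_j$ the Bernoulli numbers, defined by $t/(e^t-1)=\sum b_jt^j/j!$, put
\begin{equation}\label{eq:Z}
\Sigma=\Lambda\ell+\sum_{j\ge0}\frac{b_j}{j!}Q^{(j)},\qquad Z=F'F^{-1}+F\Sigma F^{-1}.
\end{equation}
One can think of $Z\in M_n(\PP[\ell])$ as $Y'Y^{-1}$ for a formal fundamental matrix $Y$, where $\ell$ stands for $\Gamma'/\Gamma$ and the factors $c^x$ are not differentiated. The matrix $\Sigma$ commutes with $D$, and $\tau(\Sigma)-\Sigma=D'D^{-1}$. Differentiating $\tau(F)=AFD^{-1}$ therefore gives
\begin{equation}\label{eq:prolong}
\tau(Z)=AZA^{-1}+A'A^{-1}.
\end{equation}

\begin{definition}
Let $U$ be the smallest $k$-subspace of $M_n(k)$ with $Z\in M_n(k)+U\otimes_k\PP[\ell]$. Its orthogonal complement for the trace form is
\[
U^\perp=\{X\in M_n(k)\mid \tr(XZ)\in k\}.
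\]
By \eqref{eq:prolong}, $U^\perp$ and $U$ are stable subspaces of the adjoint system. Let $\fu\subseteq M_n(\CC)$ be the constant space of $U$. Let $\ft$ be the Lie algebra of the Zariski closure $\overline{\langle\gamma\rangle}$.
\end{definition}

\begin{theorem}\label{thm:generation}
The space $\fu$ is the Lie algebra of a connected normal algebraic subgroup $H$ of $G$, and $G=H\cdot\overline{\langle\gamma\rangle}$. Hence $\fg=\fu+\ft$, and $\gamma$ generates $G/G^\circ$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\fu\subseteq\fg$.}
Put $\xi=\Phi'\Phi^{-1}+\Phi\Sigma\Phi^{-1}$. By (G1) and (G2), $\xi\in\fg\otimes\PP[\ell]$ and $Z=T'T^{-1}+T\xi T^{-1}$. Since $U=T(\fu\otimes k)T^{-1}$, a linear form $\eta$ on $M_n(\CC)$ satisfies
\begin{equation}\label{eq:eta}
\eta(\fu)=0\quad\Longleftrightarrow\quad\eta(\xi)\in k .
\end{equation}
Taking forms that vanish on $\fg$ shows $\fu\subseteq\fg$. Note that \eqref{eq:prolong} also holds with $(\tilde A,\xi)$ in place of $(A,Z)$.

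Let $H$ be the smallest algebraic subgroup of $G$ whose Lie algebra $\fh$ contains $\fu$. It is connected, and it is normal because $\fu$ is $G$-stable.

\emph{Step 2: $G/H$ is diagonalizable, and $\gamma$ generates a dense subgroup of it.}
Let $\pi$ be a representation of $G$ with kernel $H$. By \eqref{eq:eta} the matrix $S=d\pi(\xi)$ has entries in $k$. With $A_\pi=\pi(\tilde A)$, equation \eqref{eq:prolong} gives
\[
A_\pi'=\tau(S)A_\pi-A_\pi S .
\]
Sch\"afke and Singer proved that a system $A_\pi\in\GL_m(k)$ which satisfies this identity for some $S\in M_m(k)$ is isomorphic over $k$ to a constant system \cite[Section~2, case~S]{SS}. If $A_u$ is the unipotent part of that constant matrix, then $A_u^x$ is a polynomial matrix, and it gives an isomorphism with the semisimple part. So $A_\pi$ is a direct sum of systems $\tau(y)=cy$ with $c\in\CC^*$.

By (G3), $G/H$ is diagonalizable, and each character $\chi$ of $G/H$ corresponds to a system $\tau(y)=cy$ with $c\in\CC^*$. This system is already normal, so $\chi(\gamma)=c$. If $\chi(\gamma)=1$, then the system is trivial and $\chi=1$. Thus $G=H\cdot\overline{\langle\gamma\rangle}$.

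\emph{Step 3: $\fh=\fu$.}
The kernel of the action of $G$ on $\fg/\fu$ is an algebraic subgroup whose Lie algebra contains $\fu$. So it contains $H$, and $[\fg,\fh]\subseteq\fu$. The group $G^\circ/[G^\circ,H]$ is a central extension of the torus $G^\circ/H$. It is therefore connected and nilpotent, and its unipotent part is central, so it is commutative. This shows $[\fg,\fg]=[\fg,\fh]\subseteq\fu$.

Write $G^\circ/[G^\circ,G^\circ]=\mathbb{G}_m^a\times\mathbb{G}_a^b$, and let $m=|G/G^\circ|$. The product $\tau^{m-1}(\tilde A)\cdots\tau(\tilde A)\tilde A$ lies in $G^\circ(k)$. Let $(f_1,\dots,f_a;g_1,\dots,g_b)$ be its image in $\mathbb{G}_m^a\times\mathbb{G}_a^b$, and let $(\xi_1,\dots,\xi_a;\zeta_1,\dots,\zeta_b)$ be the image of $\xi$ modulo $[\fg,\fg]$. Iterating \eqref{eq:prolong} gives
\[
(\tau^m-1)\xi_i=f_i'/f_i,\qquad(\tau^m-1)\zeta_j=g_j'.
\]
The kernel of $\tau^m-1$ on $\PP[\ell]$ is $\CC$. So by \eqref{eq:eta}, a linear form $(\alpha;\beta)$ on $\fg/[\fg,\fg]$ vanishes on $\fu$ if and only if
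\begin{equation}\label{eq:summable}
\sum\alpha_if_i'/f_i+\sum\beta_jg_j'\in(\tau^m-1)k .
\end{equation}
A rational function lies in $(\tau^m-1)k$ exactly when, for each $j\ge1$, its partial fraction coefficients of $(x-z)^{-j}$ sum to zero as $z$ runs through any coset of $m\ZZ$. In \eqref{eq:summable} the conditions with $j=1$ involve only $\alpha$ and have integer coefficients. Those with $j\ge2$ involve only $\beta$. Hence $\fu/[\fg,\fg]$ is the Lie algebra of the product of a subtorus and a vector subgroup. So $\fu$ is algebraic, and $\fh=\fu$.
\end{proof}

\subsection{Example: $\tau^2-x$}

For $L=\tau^2-x$ we have $D=x^{1/2}\diag(1,-1)$, so $\gamma=\diag(1,-1)$ and $\Sigma=\ell/2$. A normalizing matrix is
\[
F=\begin{pmatrix}f&0\\0&x^{1/2}\tau(f)\end{pmatrix}\begin{pmatrix}1&1\\1&-1\end{pmatrix},
\qquad \frac{\tau^2(f)}{f}=\Big(1+\frac1x\Big)^{-1/2}.
\]
Thus $Z$ is diagonal, and \eqref{eq:prolong} shows that $Z=\diag(z,\tau z)$ with $\tau^2z-z=1/x$. The coefficient of $\ell$ puts the scalar matrices in $U$. If $U$ contained nothing else, then $w=\tau z-z$ would be a rational solution of $\tau w+w=1/x$, and there is none. So $U$ consists of all diagonal matrices, and
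\[
\fu=\left\{\begin{pmatrix}a&b\\b&a\end{pmatrix}\right\}.
\]
Therefore $G^\circ$ is a torus of dimension $2$, and $\gamma$ swaps its two eigenlines. The operator is irreducible but not absolutely irreducible. This is the Liouvillian case of \cite{BHT2}, here in order~2.

\section{Degree Bounds}\label{sec:bounds}

To use Theorem~\ref{thm:generation} we must bound the degrees of the relations in $U^\perp$, and the number of terms of $Z$ that certifies a relation.

\begin{definition}
A system $\bA$ of size at most $\kappa$, with normalizing matrix $\bF$, is \emph{$\kappa$-bounded} if
\begin{enumerate}
\item there is a nonzero polynomial $\delta$, whose roots satisfy $|\theta(\alpha)|\le\kappa$, such that $\delta$, $\delta\bA$ and $\delta\bA^{-1}$ are polynomial of degree at most $\kappa$;
\item $v(\bF)\ge-\kappa$ and $v(\bF^{-1})\ge-\kappa$.
\end{enumerate}
\end{definition}

The dual of a $\kappa$-bounded system is $\kappa$-bounded. Now let $A$ be the companion matrix of $L$, let $B=B(L)$, and put
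\begin{equation}\label{eq:kappa}
\kappa_0=n(B+nd)+2dB,\qquad\kappa=4\kappa_0+n^2+1 .
\end{equation}
By \eqref{eq:prolong}, the vector $z=(Z,1)$ solves the \emph{prolonged system}
\[
\bA(X,t)=(AXA^{-1}+tA'A^{-1},\,t)\qquad\text{on }M_n(k)\oplus k .
\]

\begin{lemma}\label{lem:bounded}
We have $v(F^{\pm1})\ge-\kappa_0$. The adjoint system and the prolonged system are $\kappa$-bounded. For the latter, $\bF^{-1}z$ has entries in $\CC[\ell]$.
\end{lemma}

\begin{proof}
Use the blocks of Section~\ref{sec:exponents}. If a solution of $L_e$ has valuation $\nu$, then $q_1-\nu$ is an index of $L$, so $|\vartheta-\nu|\le B$. Hence $v(uf_0)\ge-B$, and \eqref{eq:block} gives $v(F)\ge-B-nd$. Since $\det A=\pm a_0/a_n$, formula \eqref{eq:fuchs} gives $|v(\det F)|\le2dB$. The bound for $F^{-1}$ follows by Cramer's rule.

For both systems, (1) holds with $\delta=(a_0a_n)^2$, all degrees being at most $4d$. Conjugation by $F$ normalizes the adjoint system, so (2) holds for it. Let $Z_0$ be the value of $Z$ at $\ell=0$; then $v(Z_0)\ge-2\kappa_0$. Put
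\[
\bF(X,t)=(FXF^{-1}+tZ_0,\,t),\quad\bD(X,t)=(DXD^{-1}+t\Lambda/x,\,t).
\]
Setting $\ell=0$ in \eqref{eq:prolong} shows $\bA\bF=\tau(\bF)\bD$. The matrix $\bD$ is normal: it is obtained from the normal matrix $(X,t)\mapsto(DXD^{-1},t)$ by adding the nilpotent map $(X,t)\mapsto(t\Lambda,0)$ to its $Q_1$, and this map commutes with the other data. Finally $v(\bF^{\pm1})\ge-4\kappa_0$ and $\bF^{-1}z=(\Lambda\ell,1)$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\bA$ be $\kappa$-bounded. Let $\cW\ne0$ be a stable subspace, and let the columns of $W_0$ be a basis of its constant space $W$.
\begin{enumerate}
\item $\cW$ has a basis of polynomial vectors of degree at most $2\kappa^3$. It can be chosen to stay independent at any prescribed point.
\item Let the columns of $P$ be a basis of $\cW$, polynomial of degree at most $3\kappa^3$. Then $\bF^{-1}P=W_0X$ with $v(X)\ge-4\kappa^3$ and $v(X^{-1})\ge-5\kappa^4$.
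\item For such a $P$, the coefficients of $x^{-\nu}$, $\nu\le5\kappa^4$, in the columns of $\bF^{-1}P$ span $W$.
\item A polynomial row $p$ vanishes on $\cW$ if and only if $v(p\bF W_0)>4\kappa^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\dim\cW\le\kappa$, and let $w_0$ be the exterior product of the columns of $W_0$.

(1) Let $w$ be the Pl\"ucker vector of $\cW$, scaled to have coprime polynomial entries. Stability gives $(\wedge^s\bA)w=f\tau(w)$ with $f=c\prod(x-\alpha)^{m_\alpha}\in k^*$. Both $w$ and $\tau(w)$ have coprime entries, so $\delta^sf$ and $\delta^s/f$ are polynomials. Thus each $\alpha$ is a root of $\delta$, and $\sum|m_\alpha|\le s\kappa$.

Next, $w=u(\wedge^s\bF)w_0$ for some $u\in\PP^*$. By (G1), $(\wedge^s\bD)w_0=ew_0$, where $e=\det(\bD|_W)$ is normal. Comparing the two descriptions gives $\tau(u)/u=e/f$. By \eqref{eq:fuchs}, $|v(u)|\le s\kappa^2$. Hence
\[
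\deg w=-v(w)\le s\kappa^2+s\kappa\le2\kappa^3 .
\]
Choose an entry of $w$ that does not vanish at the prescribed point. Cramer's rule then gives a basis of the required kind, whose entries are $0$ or entries of $\pm w$.

(2) There is an $X\in\GL_s(\PP)$ with $\bF^{-1}P=W_0X$, and $v(X)\ge-3\kappa^3-\kappa$. The vector $\wedge^sP=\det(X)(\wedge^s\bF)w_0$ is polynomial and nonzero, so its valuation is at most $0$. Hence $v(\det X)\le s\kappa$, and $v(X^{-1})\ge-4\kappa^4-\kappa^2$.

(3) By (2), $X$ remains invertible when its terms of valuation greater than $5\kappa^4$ are dropped. So the columns of the remaining coefficients span $\CC^s$.

(4) If $v(p\bF W_0)>4\kappa^3$, then $pP=p\bF W_0X$ is polynomial and has positive valuation, so it is zero. The converse is clear.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $\bA$ be $\kappa$-bounded, and let $z$ be a solution of $\bA$ over $\PP[\ell]$ such that $\bF^{-1}z$ has entries in $\CC[\ell]$. If $p$ is a polynomial row of degree at most $2\kappa^3$ and $v(pz)>6\kappa^4$, then $pz=0$.
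\end{lemma}

\begin{proof}
Suppose $pz\ne0$. Put $p_0=p$ and $p_{i+1}=\tau(p_i)\,\delta\bA$, so that $p_{i+1}z=\delta\,\tau(p_iz)$. Take $s$ maximal with $p_0,\dots,p_{s-1}$ linearly independent over $k$, and let $P$ be the matrix with these rows. Then $P$ is polynomial of degree at most $3\kappa^3$, and $v(Pz)\ge v(pz)-\kappa^2$.

The rows of $P$ span a stable subspace of the dual system. By Lemma~\ref{lem:degree}(2), transposed, $P\bF=XW_0$ with $W_0$ constant and $v(X^{-1})\ge-5\kappa^4$. The vector $X^{-1}Pz=W_0\bF^{-1}z$ is nonzero and has entries in $\CC[\ell]$, so its valuation is $0$. Therefore
\[
0\ge-5\kappa^4+v(pz)-\kappa^2,
\]
which contradicts $v(pz)>6\kappa^4$.
\end{proof}

\section{Computing Formal Solutions}\label{sec:formal}

\subsection{The Size of Generalized Exponents}

The Newton polygon algorithm finds the terms of a generalized exponent one at a time, and each term depends on the earlier ones. Estimating the steps separately does not give a polynomial bound on their bit size. We obtain one by showing that the exponents can be recovered from a single linear system.

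\begin{proposition}\label{prop:exponents}
The generalized exponents of $L$, one from each conjugacy class over $K$, can be computed in time polynomial in $\size(L)$. The same holds for $B(L)$.
\end{proposition}

\begin{proof}
In Steps 1--3 we show that their coefficients have polynomial height.

\emph{Step 1: a bounded block diagonalization.}
We claim that there is an $F_1\in\GL_n(\PP)$ with $v(F_1)\ge0$ and $v(F_1^{-1})\ge-\kappa_1$, where $\kappa_1=2n(d+1)$, such that $D_1=\tau(F_1)^{-1}AF_1$ is block diagonal, with one block $D_\varepsilon=\varepsilon\cdot(1+O(1/x))$ for each irregular part $\varepsilon$.

Make $D$ upper triangular, with equal irregular parts adjacent. The columns of $F$ then define a full flag of stable subspaces of $\PP^n$. Gaussian elimination, with pivots of least valuation, gives a basis matrix $T_0$ adapted to this flag with $v(T_0^{\pm1})\ge0$. In this basis the system is upper triangular of valuation at least $-d$, and its diagonal entries have the form $\varepsilon(1+O(1/x))$. Multiply the $i$th basis vector by $x^{-(2d+2)i}$. The diagonal entries keep their form, and the entries above the diagonal now have valuation at least $d+2$. Write the resulting matrix as $D_1+R$, where $D_1$ is its block diagonal part.

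If $\varepsilon\ne\varepsilon'$, then $v(\varepsilon'-\varepsilon)<\min(v(\varepsilon),v(\varepsilon'))+1\le d+1$. For any matrix $X$ of the right shape, $\tau(X)D_{\varepsilon'}-D_\varepsilon X$ therefore has the same valuation as $(\varepsilon'-\varepsilon)X$. This gives
\begin{equation}\label{eq:separate}
v\big(\tau(X)D_{\varepsilon'}-D_\varepsilon X\big)\le v(X)+d+1 .
\end{equation}
The columns of $F$ with a given irregular part span a stable summand of $\PP^n$. Suitable bases of these summands form a block unipotent matrix $1+X$ with $(D_1+R)(1+X)=\tau(1+X)D_1$, that is, $\tau(X)D_1-D_1X=R+RX$. By \eqref{eq:separate},
\[
v(X)+d+1\ge d+2+\min(0,v(X)),
\]
which forces $v(X)>0$. The product of the three changes of basis is the required $F_1$.

\emph{Step 2: the projectors have polynomial height.}
Fix an irregular part $\varepsilon$, of ramification $r$ and with a block of size $m$. Let $\Pi$ be the projector onto its summand along the others. Then $\tau(\Pi)A=A\Pi$ and $v(\Pi)\ge-\kappa_1$. The automorphisms of $\PP$ over $\CC((x^{-1/r}))$ fix $\varepsilon$, so they fix $\Pi$, and $\Pi$ has entries in $\CC((x^{-1/r}))$.

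For an integer $h$, let $\mathcal S$ be the space of matrices
\[
X=\sum_{\nu\in\frac1r\ZZ,\ -\kappa_1\le\nu\le h+d}X_\nu x^{-\nu}
\quad\text{with}\quad v(\tau(X)A-AX)>h .
\]
It contains the truncation of $\Pi$. It is cut out by a linear system over $K$, so it has a basis over $K$ of size polynomial in $\size(L)$ and $h$. In this step, $\equiv$ means equality up to terms of valuation greater than $h-h_0$. Here $h_0$ is a sufficiently large polynomial in $n$ and $d$ that does not depend on $h$, and we take $h>h_0$.

Let $X\in\mathcal S$ and $\tilde X=F_1^{-1}XF_1$. Then $\tau(\tilde X)D_1\equiv D_1\tilde X$. By \eqref{eq:separate}, $\tilde X\equiv\diag(X_1,X_2)$, where $X_1$ is the block of $\varepsilon$ and $X_2$ consists of the other diagonal blocks. Moreover $\tau(X_i)$ is $\equiv$ to a conjugate of $X_i$. So each coefficient $f$ of the characteristic polynomial of $X_i$ satisfies $\tau(f)\equiv f$, and hence is $\equiv$ to its constant term. Let $\chi_i\in\CC[t]$ be the polynomial formed by these constant terms.

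The resultant of $\chi_1$ and $\chi_2$ is a polynomial function of $X\in\mathcal S$ of degree at most $n^2$. It is nonzero at the truncation of $\Pi$, where $\chi_1=(t-1)^m$ and $\chi_2=t^{n-m}$. So it is nonzero at some combination $X$ of our basis with coefficients in $\{0,\dots,n^2\}$. For this $X$, the product $\chi_1\chi_2$ is the constant term of the characteristic polynomial of $X$, so it has polynomial height. The same then holds for its factors $\chi_1,\chi_2$, and for the polynomial $g$ of degree less than $n$ that is $1$ modulo $\chi_1$ and $0$ modulo $\chi_2$. By Cayley--Hamilton, $\chi_i(X_i)\equiv0$, and so $g(X)\equiv\Pi$. Thus the coefficients of $\Pi$ up to order $h-h_0$ have height polynomial in $\size(L)$ and $h$.

\emph{Step 3: the exponents have polynomial height.}
The matrix $\wedge^m\Pi$ is a nonzero idempotent, so some $m\times m$ minor $\det\Pi_{IJ}$ has valuation at most $0$. The columns of $\Pi$ indexed by $J$ are a basis of its image. In this basis the system is isomorphic to $D_\varepsilon$ over $\PP$. Taking determinants gives
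\[
\det(A\Pi)_{IJ}\,\big/\,\tau(\det\Pi_{IJ})=\varepsilon^m\,(1+O(1/x)).
\]
The left side, up to relative order $1$, depends only on polynomially many terms of $\Pi$. By Step~2, $c$ and the $q_\mu$ with $\mu<1$ have polynomial height. So do the indices $q_1$, which up to sign are the roots of the indicial polynomial of $L_\varepsilon$.

\emph{Step 4: the computation.}
Run the Newton polygon algorithm \cite{CHL,Kau}. It reads $\lambda$ and $c$ from the Newton polygon of $L$. Given a truncation $e$ of an exponent, it expands $L_e$ in powers of $\tau-1$. The next term comes from an edge of slope at most $1$ and a root of its Newton polynomial. Only terms of $L_e$ within $n$ of the least valuation are involved. There are at most $n$ exponents, each with at most $n+1$ terms. Every truncation lies in a field of degree at most $n$ over $K$ and has polynomial height by Step~3. So each of the polynomially many steps has input of polynomial size. Finally, $B(L)$ is obtained by factoring $a_0a_n$ and taking traces.
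\end{proof}

\subsection{The Normalizing Matrix}

The least common multiple of the ramifications need not be polynomial in $n$. So we store each series only on the exponents that can occur in it.

\begin{proposition}\label{prop:formal}
The companion matrix of $L$ has a normalizing matrix $F$, with block diagonal normal form $D$, with the following properties.
\begin{enumerate}
\item For each block there are $\vartheta\in\QQ$ and $r\le n$ such that the block of $D$, the corresponding columns of $x^{-\vartheta}F$, and the corresponding rows of $x^{\vartheta}F^{-1}$ have entries in $K((x^{-1/r}))$.
\item The matrices $\gamma,\Lambda,Q_\mu$, and the terms of $F$ and $F^{-1}$ of valuation at most $h$, can be computed in time polynomial in $\size(L)$, $B(L)$ and $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Compute the exponents, and select one $e$ from each class up to conjugation over $K$. There is a $\nu_0$ such that, for polynomials $p$,
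\[
L_e\big(x^{-\nu}p(\ell)\big)=x^{-\nu-\nu_0}\,I(-\nu+\partial/\partial\ell)\,p+\text{terms of higher valuation},
\]
where $I$ is the indicial polynomial of $L_e$. Its rational roots have absolute value at most $2B$. So the solutions of $L_e$ in $K_e((x^{-1/r}))[\ell]$ have valuation at least $-2B$, and their degree in $\ell$ is less than $n$. For $h\ge2B$, a truncation at order $h$ that satisfies the equation through order $h+\nu_0$ extends uniquely to a solution. The truncated solutions are therefore the kernel of a matrix of polynomial size. They give $J$, and then the blocks $uF_e$ and their normal forms, as in Section~\ref{sec:exponents}.

Now restrict scalars. Identify $K_e^m$ with $K^{m[K_e:K]}$, and replace $uF_e$ by the map $y\mapsto\operatorname{Tr}_{K_e/K}(uF_ey)$, with the trace taken coefficientwise. Replace the normal block by its matrix over $K$. Over $\CC$, the new block is the direct sum of the conjugates of the old one, in another constant basis. Distinct conjugates of $e$ lie in distinct classes, because conjugate numbers cannot differ by a nonzero rational. So these blocks form a normalizing matrix $F$ with coefficients in $K$.

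Let $\tilde F$ be $F$ with the factors $x^{\vartheta}$ removed. By Lemma~\ref{lem:bounded}, $v(\tilde F^{\pm1})\ge-\kappa_0-B$. An automorphism of $\PP$ over $\CC((1/x))$ sends $F$ to another normalizing matrix and preserves ramifications. By Lemma~\ref{lem:unique} it preserves, for each $r$, the span of the columns of ramification $r$. If it fixes $x^{1/r}$, then it also fixes those columns of $\tilde F$, and hence the dual rows of $\tilde F^{-1}$. This proves (1).

A row $w$ of $\tilde F^{-1}$ is determined by the condition that $w\tilde F$ is a given unit vector. Each of these $n$ equations involves only two ramifications. Imposing them through order $h+\kappa_0+2B$ on a truncated row gives a linear system of polynomial size. Every solution of it agrees with $w$ through order $h+B$, by the bound on $v(\tilde F^{-1})$.
\end{proof}

\section{Computing the Galois Group}\label{sec:algo}

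\subsection{Constant Coefficients}

Theorem~\ref{thm:generation} leaves the computation of $\ft$, which is the special case of a system with constant coefficients. For a homomorphism $\varphi\colon\CC^*\to\QQ$, let $\varphi(\gamma)$ be the matrix that acts as $\varphi(c)$ on the $c$-eigenspace of $\gamma$. These matrices span $\ft$. So we need the multiplicative relations among the eigenvalues.

Ge \cite{Ge} gave a deterministic polynomial time algorithm for a basis of the multiplicative relations among given nonzero elements of a given number field. We cannot apply it directly, since the eigenvalues may generate a field of degree $n!$. Viewing the relations as a Galois module, as in \cite{Dix}, allows us to adjoin one eigenvalue at a time.

\begin{proposition}\label{prop:torus}
For a semisimple $\gamma\in\GL_n(K)$, a basis of $\ft$ with entries in $K$ can be computed in polynomial time.
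\end{proposition}

\begin{proof}
Let $f$ be the minimal polynomial of $\gamma$, and let $E$ be its splitting field over $K$. Let $V\subseteq E^*\otimes\QQ$ be the span of the roots of $f$. Choose a positive definite form on $V$ that is invariant under $\Gal(E/K)$. The linear forms $\langle c,\cdot\rangle$, for $c$ a root of $f$, span the dual of $V$, and $\langle c,\cdot\rangle$ is invariant under $\Gal(E/K(c))$. So $\ft$ is spanned by the matrices $\varphi(\gamma)$, where $c$ runs through the roots and $\varphi$ runs through the $\Gal(E/K(c))$-invariant linear forms on $V$.

Fix $c$, and factor $f=f_1\cdots f_s$ into monic irreducibles over $K(c)$. Let $\Pi_i\in K(c)[\gamma]$ be the projector onto $\ker f_i(\gamma)$. An invariant form is constant on the roots of each $f_i$, so
\[
\varphi(\gamma)=\sum_{i=1}^s\frac{\varphi(f_i(0))}{\deg f_i}\,\Pi_i .
\]
Conversely, every linear form on the span of $f_1(0),\dots,f_s(0)$ extends to an invariant form on $V$, by averaging. Ge's algorithm in $K(c)$ gives the relations among the $f_i(0)$, and hence a basis of these forms.

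Conjugate roots give conjugate matrices. So it suffices to take one root $c$ of each irreducible factor of $f$ over $K$, and to replace each $\varphi(\gamma)$ by its coordinates in a basis of $K(c)$ over $K$.
\end{proof}

\subsection{Algorithm}

\noindent\textbf{Algorithm:} \texttt{GaloisGroup}\\
\textbf{Input:} An operator $L\in K[x][\tau]$ with $a_0a_n\ne0$.\\
\textbf{Output:} A matrix $\gamma$ with $G=\langle\gamma\rangle G^\circ$, and a basis of $\fg$.
\begin{enumerate}
\item Compute $B(L)$ by Proposition~\ref{prop:exponents}, and $\kappa$ by \eqref{eq:kappa}.
\item Compute $\gamma,\Lambda,Q_\mu$, and $F^{\pm1}$ through order $10\kappa^4$, by Proposition~\ref{prop:formal}. Compute $Z$ through order $8\kappa^4$ by \eqref{eq:Z}.
\item Solve the linear system for the pairs $(X,p)\in M_n(K[x])\times K[x]$ of degree at most $2\kappa^3$ with $v(\tr(XZ)+p)>6\kappa^4$.
\item From the matrices $X$ found, select a basis $X_1,\dots,X_s$ of their span over $K(x)$.
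\item Let $\fu$ be the orthogonal complement, for the trace form, of the coefficients of $x^{-\nu}$, $\nu\le5\kappa^4$, in the matrices $F^{-1}X_iF$.
\item Compute $\ft$ by Proposition~\ref{prop:torus}.
\item Return $\gamma$ and a basis of $\fu+\ft$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs $(X,p)$ over $k$ with $\tr(XZ)+p=0$ are the rows that annihilate the solution $z=(Z,1)$ of the prolonged system. They form a stable subspace of its dual. By Lemmas~\ref{lem:bounded} and~\ref{lem:degree}(1), this subspace is spanned by polynomial rows of degree at most $2\kappa^3$. All such rows satisfy the system in Step~3, and by Lemma~\ref{lem:zero} that system has no other solutions. Its coefficients lie in $K$, so $X_1,\dots,X_s$ is a basis of $U^\perp$.

The constant space of $U^\perp$ in the adjoint system is $\fu^\perp$. By Lemma~\ref{lem:degree}(3), Step~5 computes $\fu$. The output is correct by Theorem~\ref{thm:generation}.

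The number $\kappa$ is polynomial in $n$, $d$ and $B(L)$. By Proposition~\ref{prop:formal}(1), each block contributes to $Z$ a matrix over $K((x^{-1/r}))[\ell]$ with $r\le n$. Each entry of $F^{-1}X_iF$ is a rational power of $x$ times a series of ramification at most $n^2$. So all truncated series have polynomially many terms. Steps 3--5 and 7 are a fixed number of rounds of linear algebra on data of polynomial size. Steps 1, 2 and 6 take polynomial time by the three propositions. Since $B(L)$ is computed in polynomial time, it has polynomially many bits, which gives the last claim.
\end{proof}

\begin{remark}\label{rem:several}
The same proof gives the joint Galois group of several operators. Take $A$, $F$ and $D$ block diagonal, with one block for each operator. The bound $v(F^{\pm1})\ge-\kappa_0$ holds block by block, and $\delta$ is replaced by the product of the individual denominators, with $\kappa$ enlarged accordingly.
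\end{remark}

\subsection{Applications}

Theorem~\ref{thm:main} gives $\dim G$, the transcendence degree of all solutions together. It also applies to a single sequence given by initial values. Put $j_0=B(L)+1$, so that $a_0a_n$ has no integer roots $j\ge j_0$.

\begin{corollary}\label{cor:trdeg}
Let $y$ be the sequence with $L(y)=0$ and given values $y(j_0),\dots,y(j_0+n-1)\in K$. The transcendence degree over $k$ of the algebra generated by $y$ and its shifts can be computed in time polynomial in $\size(L)$, $B(L)$ and the size of these values.
\end{corollary}

\begin{proof}
Let $\mathcal G\subseteq M_n(k)$ be the stable subspace with constant space $\fg$. Let $\mathcal G(j)$ be the space of values at $x=j$ of its elements that are regular there. Lemma~\ref{lem:degree}(4) gives a linear system for the elements of $\mathcal G^\perp$ of degree at most $2\kappa^3$. By Lemma~\ref{lem:degree}(1), their values at $j_0$ span $\mathcal G(j_0)^\perp$. So we can compute $\mathcal G(j_0)$.

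The matrix $Y(j)=A(j-1)\cdots A(j_0)$ generates a Picard--Vessiot ring inside the ring of sequences \cite[Proposition~4.1]{vdPS}. Let $\fg_Y$ be the Lie algebra of the Galois group in this basis. The space $\mathcal G$ does not depend on the fibre functor, so $\mathcal G(j)=Y(j)\fg_YY(j)^{-1}$ for large $j$. Stability gives $\mathcal G(j+1)=A(j)\mathcal G(j)A(j)^{-1}$ for all $j\ge j_0$. Hence $\fg_Y=\mathcal G(j_0)$.

Let $y_0$ be the vector of initial values. Our algebra is generated by the entries of $Yy_0$. The Picard--Vessiot ring is the coordinate ring of a torsor, so the transcendence degree is the dimension of the orbit of $y_0$. This is $\dim\mathcal G(j_0)y_0$.
\end{proof}

With Remark~\ref{rem:several}, the same method gives the joint transcendence degree of several sequences and their shifts.

We return to solving in terms of lower order. As in \cite{BHT1}, call $G$ \emph{Eulerian} if it has a subnormal series whose quotients are finite, $\mathbb G_a$, $\mathbb G_m$ or $\mathrm{PSL}_2$.

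\begin{corollary}\label{cor:solve}
In time polynomial in $\size(L)$ and $B(L)$ one can decide whether $L$ is absolutely irreducible, whether all its solutions are Liouvillian, and whether $G$ is Eulerian.
\end{corollary}

\begin{proof}
The operator is absolutely irreducible when $G^\circ$ acts irreducibly \cite{BHT1}. By Burnside's theorem, this means that $\fg$ generates $M_n(\CC)$ as a unital algebra. That algebra has a basis of products of at most $n^2$ basis elements of $\fg$, which is found by linear algebra.

Let $\mathfrak s$ be the quotient of $\fg$ by its radical, computed with the Killing form. Since $G/G^\circ$ is cyclic, $G$ is solvable exactly when $\mathfrak s=0$. By \cite[Theorem~3.4]{HS} this holds exactly when all solutions are Liouvillian. The group is Eulerian exactly when all simple factors of $\mathfrak s$ are $\mathfrak{sl}_2$, that is, when $\dim\mathfrak s=3\operatorname{rank}\mathfrak s$. The rank is computed in polynomial time by \cite{GIR}.
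\end{proof}

An irreducible operator that is solvable in terms of second order equations has an Eulerian group, and for order~3 the converse holds \cite{BHT1}. So one computation decides the problem of \cite{BHT2} for irreducible operators of order~3, and evaluates the Galois-theoretic obstruction in every order.

\section{Future Work}

We do not know whether the dependence on $B(L)$ can be removed from Theorem~\ref{thm:main}. It cannot be removed if one asks for explicit closed forms. The operator
\[
\tau^2-(x+2-m)\tau+(x+1)
\]
has size $O(\log m)$ and annihilates a Charlier polynomial of degree $m$. A bound in terms of $\size(L)$ alone would thus need a method that never expands the relations among the solutions.

The algorithm has not been implemented, and the exponents in Section~\ref{sec:bounds} were chosen for short proofs. A practical version should increase the degree in Step~3 gradually and use sharper bounds to stop. Two further questions are whether the order of $G/G^\circ$ can be extracted from $\gamma$ and $\fg$ within the same time bound, and whether the lower order equations themselves can be written down within it.

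\end{document}
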